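\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\tp}{\overset{P}{\to}}
\newcommand{\be}{{\rm beta}}
\newcommand{\Be}{{\rm B}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dk}{d_{\rm K}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On conditional asymptotics of the exchangeable coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a central limit theorem for all exchangeable coalescents, conditioned on their reproduction events. The conditional law of the number of collisions is within total variation distance $C/\sigma$ of a discretized normal law, where $\sigma^2$ is the conditional variance and $C$ is an absolute constant. Nothing is assumed about the driving measure. The same bound holds for the number of blocks at any time, and a normal approximation is given for the branch length. The number of segregating sites turns out to be conditionally asymptotically normal in every $\Xi$-coalescent. For the beta-coalescents we find the conditional variances. In particular, the 1-stable limit for the number of collisions in the $\be\,(1,b)$-coalescent is carried by the conditional mean, and the remainder is asymptotically normal with variance $n/(2\log n)$. The proofs rest on deleting particles from the coalescent tree.
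\end{abstract}

\section{Introduction}

The coalescents with multiple collisions of Pitman \cite{Pit} and Sagitov \cite{Sag} were extended in \cite{MS,Sch} to the class of all exchangeable coalescents, or $\Xi$-coalescents. These are constructed as follows. A {\it paintbox} is a nonincreasing sequence $p=(p_j)$ of nonnegative numbers with sum at most one. We picture it as a family of disjoint subintervals of $[0,1]$, the {\it boxes}, and call the rest of $[0,1]$ {\it dust}. Let $\Xi$ be a finite nonzero measure on paintboxes, with mass $c_0$ at $p=0$. Let $\omega$ be a Poisson process of {\it events} $(t,p)$, $t>0$, $p\ne0$, with intensity ${\rm d}t\,\Xi({\rm d}p)/\sum_jp_j^2$. The coalescent starts with $n$ particles. At every event each particle present throws an independent uniform ball into $[0,1]$, and particles whose balls share a box merge. In addition, each pair merges at rate $c_0$. Every merger is a {\it collision}, and mergers in different boxes are counted separately.

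If each paintbox has a single box, whose length we call $x$, then $\Xi$ is a measure $\Lambda$ on $[0,1]$. The $\be\,(a,b)$-coalescent corresponds to
$$\Lambda({\rm d}x)=x^{a-1}(1-x)^{b-1}{\rm d}x/\Be(a,b),\qquad a,b>0.$$

Let $N_n(t)$ be the number of particles at time $t$, and let $\tau_n$ be the time when one particle is left. We study the number of collisions $X_n$, the total branch length $L_n=\int_0^{\tau_n}N_n(t){\rm d}t$, and the number of segregating sites $M_n$, which given the tree is Poisson with mean $rL_n$, $r>0$. Gnedin, Iksanov, Marynych and M\"ohle \cite{GIMM} proved 1-stable limits for these variables in the $\be\,(1,b)$-coalescent and tabulated the laws known for other parameters. The tables contain stable laws, normal laws and exponential functionals of subordinators, each obtained under hypotheses on $\Lambda$. One would like to know what is true of all exchangeable coalescents.

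We answer this by separating the two sources of randomness in the construction, the events and the balls. Our first contribution is that, given the events, $X_n$ is close to normal as soon as its variance is large. The error bound is in total variation, has the optimal order, and involves only an absolute constant. For $M_n$ the conditional central limit theorem needs no hypothesis at all. This extends Watterson's normal limit \cite{Wat} from Kingman's coalescent to every $\Xi$.

The conditional law is also the one that matters for data from many loci. Unlinked loci share one pedigree, so in the large population limit their genealogies are independent only given $\omega$ \cite{DFBW,ABFW}.

Our second contribution is the computation of the conditional variances for the beta-coalescents. It shows that the known stable and exponential functional limits are limit laws of the conditional means. Underneath them lies a Gaussian term of smaller order.

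Section \ref{survey} reviews earlier work, and Section \ref{results} states the results. Section \ref{dist} collects tools for bounding probability distances. The proofs are in Section \ref{proofs}, and the auxiliary lemmas are in the appendix.

\section{A summary of limit laws}\label{survey}

The table compares the known unconditional fluctuations of the $\be\,(a,b)$-coalescents with the conditional ones found here.

\begin{center}{\bf Table 1:} Orders of fluctuation for $\be\,(a,b)$-coalescents.\\[1mm]
\begin{small}
\begin{tabular}{cccccc}
\toprule
 & $a$ & unconditional & limit law & source & conditional\\
\midrule
$X_n$ & $0<a<1$ & $n^{1/(2-a)}$ & $(2-a)$-stable & \cite{GY,GIMM} & $n^{1/2}$\\
 & $a=1$ & $n/\log^2n$ & 1-stable & \cite{DIMR2,GIMM} & $(n/\log n)^{1/2}$\\
 & $1<a<2$ & $n^{2-a}$ & exp.\ functional & \cite{GIM,HM} & $n^{1-a/2}$\\
 & $a=2$ & $\log^{3/2}n$ & normal & \cite{IMM,GIM} & $\log^{1/2}n$\\
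 & $a>2$ & $\log^{1/2}n$ & normal & \cite{GIM} & $O(1)$\\
\midrule
$L_n$ & $1/2<a<1$ & $n^{a-1+1/(2-a)}$ & $(2-a)$-stable & \cite{Ker} & $n^{a-1/2}$\\
 & $a=1$ & $n/\log^2n$ & 1-stable & \cite{DIMR1,GIMM} & $n^{1/2}/\log n$\\
 & $a>1$ & $n$ & exp.\ functional & \cite{Moe} & $n^{1/2}$\\
\bottomrule
\end{tabular}
\end{small}
\end{center}

\paragraph{Notation and comments:} The last column is the order of the conditional standard deviation. The conditional limit is normal whenever this order diverges. The result of \cite{Ker} is for $b=2-a$, and there the fluctuations of $L_n$ are bounded for $a<(3-\sqrt5)/2$. The conditional threshold is $a=1/2$.

For general $\Lambda$-coalescents without dust, Diehl and Kersting \cite{DK} proved a law of large numbers for $L_n$. That non-Gaussian fluctuations are driven by the Poisson process is visible in \cite{GIM} for coalescents with dust, and in \cite{LT} for block counts at small times. These papers do not describe what remains once $\omega$ is fixed.

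The conditioned process is the inhomogeneous coalescent of Alberti, Birkner, Fan and Wakeley \cite{ABFW}. They derive it from diploid pedigree models, for a fixed sample size; see also \cite{DFBW,New}. We know of no earlier central limit theorem for it in the presence of multiple collisions.

The closest results concern a single event, which is Karlin's occupancy scheme \cite{Kar}. Dutko \cite{Dut} showed that the number of occupied boxes is asymptotically normal whenever its variance diverges. Hwang and Janson \cite{HJ} proved a local limit theorem, and Barbour \cite{Bar} obtained the order $1/\sigma$ in total variation. A coalescent composes infinitely many such schemes, so the error must not grow with their number.

\section{Main results}\label{results}

An {\it environment} is a number $c_0\ge0$ together with a countable set $\omega$ of events $(t,p)$ at distinct times, such that $\sum_{(t,p)\in\omega,\,t\le T}\sum_jp_j^2<\infty$ for all $T$. The construction above makes sense in every environment. Indeed, among $n$ balls attached to each event, only finitely many events in $[0,T]$ put two in one box. The Poisson process of a $\Xi$-coalescent is almost surely an environment. We write $\mmp_\omega,\me_\omega,\var_\omega$ when the environment is fixed.

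For a random variable $A$ with variance $\sigma^2>0$, let $\dk(A)$ be the Kolmogorov distance between its law and the normal law with the same mean and variance. For integer-valued $A$, let $\dtv(A)$ be the total variation distance between its law and that normal law rounded to the nearest integer. Both are set to $1$ if $\sigma=0$. A superscript $\omega$ means that they are computed under $\mmp_\omega$. Put $L_n(T)=\int_0^T(N_n(t)-1){\rm d}t$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for every environment, every $n$ and every $T>0$,
$$\dtv^\omega(X_n)\le\frac{C}{\sqrt{\var_\omega X_n}},\qquad
\dtv^\omega(N_n(T))\le\frac{C}{\sqrt{\var_\omega N_n(T)}},$$
$$\dk^\omega(L_n(T))\le C\Big(\frac{T^2}{\var_\omega L_n(T)}\Big)^{1/5}.$$
\end{thm}

Thus $X_n$, standardized by its conditional mean and variance, is asymptotically normal under $\mmp_\omega$ if and only if $\var_\omega X_n\to\infty$. The environment may even change with $n$. The order $1/\sigma$ cannot be improved in general: after one event with one box of length $1/3$, the number of particles is essentially a shifted binomial variable. We do not claim that the exponent $1/5$ is optimal.

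\begin{thm}\label{sites}
Consider any $\Xi$-coalescent, and let $n\to\infty$.
\begin{itemize}
\item[\rm(i)] For every $r>0$ we have $\dk^\omega(M_n)\tp0$.
\item[\rm(ii)] If $\var_\omega L_n/(1+\log\me_\omega N_n(1))^2\tp\infty$, then $\dk^\omega(L_n)\tp0$. For a coalescent that comes down from infinity it suffices that $\var_\omega L_n\tp\infty$.
\end{itemize}
\end{thm}

We turn to the beta-coalescents. Put $\nu({\rm d}x)=x^{-2}\Lambda({\rm d}x)$, and let
$$\mu_m=\int_0^1\big(mx-1+(1-x)^m\big)\nu({\rm d}x)$$
be the rate of decrease from $m$ particles. Then $\mu_m\sim\Gamma(a-2)m^{2-a}/\Be(a,b)$ for $a<1$, $\mu_m\sim bm\log m$ for $a=1$, and $\mu_m\asymp m$ for $a>1$. For $a>1$ define the subordinator $Z(t)=-\sum_{(s,x)\in\omega,\,s\le t}\log(1-x)$. Finally, let
$$\chi(a)=\begin{cases}(2-a)(1-2^{-a}),&0<a\le1,\\ (2+a)2^{-a}-1,&1\le a<2.\end{cases}$$

\begin{thm}\label{beta}
In the $\be\,(a,b)$-coalescent the following hold as $n\to\infty$.
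\begin{itemize}
\item[\rm(i)] For $0<a<2$ we have $\var_\omega X_n/\me_\omega X_n\tp\chi(a)$. For $a=2$,
$$\frac{\var_\omega X_n}{\log n}\tp\frac{\log2-1/4}{\zeta(2,b)},$$
where $\zeta$ is the Hurwitz zeta function. For $a>2$ we have $\sup_n\me\var_\omega X_n<\infty$.
\item[\rm(ii)] For $a<1/2$ we have $\sup_n\me\var_\omega L_n<\infty$. For $1/2\le a\le1$,
$$\frac{\var_\omega L_n}{\sum_{m=2}^n(m/\mu_m)^2}\tp5-2a-2^{2-a}.$$
For $a>1$,
$$\frac{\var_\omega L_n}{n}\tp2\int_0^\infty te^{-Z(t)}{\rm d}t-\Big(\int_0^\infty e^{-Z(t)}{\rm d}t\Big)^2>0.$$
\end{itemize}
Consequently $\dtv^\omega(X_n)\tp0$ for $a\le2$, and $\dk^\omega(L_n)\tp0$ for $a\ge1/2$.
\end{thm}

Write $\mathcal N$ for the standard normal law, and $\mathcal S_1$ for the 1-stable law with characteristic function $z\mapsto\exp\{-\pi|z|/2+{\rm i}z\log|z|\}$. The next statement refines the main theorem of \cite{GIMM}.

\begin{cor}\label{split}
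In the $\be\,(1,b)$-coalescent
$$\Big(\frac{\log^2n}{n}\,\me_\omega X_n-\log n-\log\log n,\ \ \frac{X_n-\me_\omega X_n}{\sqrt{n/(2\log n)}}\Big)\dod\mathcal S_1\otimes\mathcal N.$$
More generally, for $0<a<2$ the variable $\me_\omega X_n$ has the same limit law as $X_n$, with the same centering and normalization.
\end{cor}

The conditional mean can be removed by comparing two loci.

\begin{cor}\label{loci}
Let $(X_n,M_n)$ and $(X_n',M_n')$ come from two $\be\,(a,b)$-coalescents that share $\omega$ and are independent given $\omega$. Then, unconditionally,
$$\frac{X_n-X_n'}{\sqrt{2\chi(a)X_n}}\dod\mathcal N\quad(0<a<2),\qquad
\frac{M_n-M_n'}{\sqrt{M_n+M_n'}}\dod\mathcal N\quad(0<a\le1).$$
\end{cor}

\section{Probability distances $\dtv$ and $\dk$}\label{dist}

We write $\nabla f(k)=f(k)-f(k-1)$. The following facts will be used.

\begin{assertion}\label{tools}
Let $A$ be a bounded random variable with variance $\sigma^2>0$. With an absolute constant $C$:
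\begin{itemize}
\item[\rm(Var)] If $A$ is a function of independent $\xi_1,\ldots,\xi_m$, and $A_s$ is a function of those other than $\xi_s$, then $\sigma^2\le\sum_s\me(A-A_s)^2$.
\item[\rm(Mart)] If $A-\me A$ is a finite sum of martingale differences bounded by $2$, and $V$ is the sum of their conditional variances, then
$$\dk(A)\le C\big((\sigma^2+\var V)/\sigma^4\big)^{1/5}.$$
\item[\rm(Ker)] If $A$ is integer-valued and $\me[(A-\me A)f(A)]=\me[\Theta\,\nabla f(A)]$ for some random variable $\Theta$ and all $f$, then
$$\dtv(A)\le C\big(\sigma^{-1}+\sigma^{-2}\sqrt{\var\Theta}\big).$$
\item[\rm(Lim)] If uniformly bounded $A_j$ converge in law to $A$, then $\dk(A)\le\liminf\dk(A_j)$. The same holds for $\dtv$ if the variables are integer-valued.
\end{itemize}
\end{assertion}

\begin{proof}
(Var) is the Efron--Stein inequality \cite{ES,Ste}. (Mart) is the Heyde--Brown inequality \cite{HB,Hae} with fourth moments, whose sum here is at most $4\sigma^2$. (Lim) holds because the means and variances converge.

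(Ker) is the usual translated Poisson argument; compare \cite{Rol}. We may assume $\sigma\ge1$. Taking $f(k)=k$ gives $\me\Theta=\sigma^2$. Put $W=\lceil\me A+\sigma^2\rceil-A$, so that $\lambda=\me W\in[\sigma^2,\sigma^2+1)$. For $B\subset\{0,1,\ldots\}$ let $g$ vanish on $z\le0$ and solve
$$\lambda g(z+1)-zg(z)=\ind_B(z)-{\rm Po}_\lambda(B),\qquad z\ge0.$$
Then $|\nabla g|\le1/\lambda$ by \cite[Lemma 1.1.1]{BHJ}. The hypothesis gives
$$\me[\lambda g(W+1)-Wg(W)]=\me[(\lambda-\Theta)\nabla g(W+1)].$$
Hence $|\mmp\{W\in B\}-{\rm Po}_\lambda(B)|\le\me|\lambda-\Theta|/\lambda+\mmp\{W<0\}$, and $\mmp\{W<0\}\le\sigma^{-2}$ by Chebyshev's inequality. Finally, ${\rm Po}_\lambda$ is within $C/\sigma$ in total variation of the rounded normal law with mean $\lambda$ and variance $\sigma^2$; see \cite[Chapter 7]{CGS}.
\end{proof}

Our task is to show that $\var V$ and $\var\Theta$ are $O(\sigma^2+1)$. We use first and second differences under deletion of a point, a familiar device in normal approximation \cite{Cha}. What is new is that all estimates are in terms of $\sigma$ itself, and that they telescope over the events.

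\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{first}

We first treat finitely many events, called {\it generations}, with $c_0=0$. Fix paintboxes $p^1,\ldots,p^J$. A {\it sample} $\eta$ is a finite list of balls. The balls in one box form a {\it group}, and a ball in the dust is a group by itself. A ball is {\it single} if its group has size one. Let $K(\eta)$ be the number of groups, and let $\eta^s$ be $\eta$ with ball $s$ deleted.

Put $N_0=n$. In generation $i$, a sample $\eta_i$ of $N_{i-1}$ independent uniform balls is thrown on $p^i$, and $N_i=K(\eta_i)$. Let $\F_i$ be generated by $\eta_1,\ldots,\eta_i$. Fix $\ell\ge2$ and functions $w_i$ on $\{0,1,\ldots\}$ with
\begin{equation}\label{score}
w_i(0)=w_i(1)=0,\qquad|\nabla w_i|\le1,\qquad\nabla w_i(k)=\nabla w_i(\ell)\ \text{ for }k\ge\ell.
\end{equation}
The {\it score} $A$ is the sum of $w_i(|B|)$ over all $i$ and all groups $B$ of $\eta_i$. In this subsection and in Lemmas \ref{grad} and \ref{quad}, $C$ denotes constants that depend only on $\ell$.

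\begin{assertion}\label{finite}
Let $\sigma^2=\var A$. Then $\dk(A)\le C\sigma^{-2/5}$. If all $\nabla w_i$ take values in $\{0,1\}$, then $\dtv(A)\le C/\sigma$.
\end{assertion}

\begin{proof}
{\it Step 1: the expected future score.} Let $h_i(k)$ and $v_i(k)$ be the mean and variance of the score of generations $i+1,\ldots,J$, started from $k$ particles. Both vanish for $k=0,1$. We claim that
\begin{equation}\label{smooth}
|\nabla h_i(k)|\le1,\qquad|\nabla^2h_i(k)|\le4\ell/k\qquad(k\ge2).
\end{equation}
Label the $k$ particles. The tree spanned by a subset of them is the coalescent of that subset, in the same environment. Suppose that the first collision of particle 1 occurs in generation $j$ and involves $k'$ particles. Deleting particle 1 lowers the score by $\delta=\nabla w_j(k')$. If there is no such collision, put $\delta=0$. Thus $\nabla h_i(k)=\me\delta$.

Now delete another initial particle, chosen uniformly. This changes $\delta$ only if $k'\le\ell$ and the chosen particle is by itself one of the other $k'-1$ participants. That has probability at most $(\ell-1)/(k-1)$, which proves \eqref{smooth}.

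\smallskip
{\it Step 2: one generation.} Fix $i$ and drop it from the notation. Let $\eta=(\xi_1,\ldots,\xi_m)$ be a uniform sample, and let $\me_s$ be the expectation given $\xi_1,\ldots,\xi_s$. Define
\begin{equation}\label{onegen}
\begin{gathered}
G(\eta)=\sum_Bw(|B|)+h(K(\eta)),\qquad\delta_s=G(\eta)-G(\eta^s),\qquad Y_s=(\me_s-\me_{s-1})G(\eta),\\
S=\sum_s\delta_s,\qquad V=\sum_s\me_{s-1}Y_s^2,\qquad\Theta=\sum_sY_s\delta_s.
\end{gathered}
\end{equation}
Let $\gamma=\gamma(m)=\var G(\eta)$ and $\kappa=\me K(\eta)$. Let $d$ be the expected number of balls that are not single, and put $\eps=1/\kappa-1/m$. Lemmas \ref{grad} and \ref{quad} show that $|Y_s|\le2$, $\me V=\me\Theta=\gamma$, and
\begin{equation}\label{three}
\var S\le Cd,\qquad m^2(\nabla\gamma(m))^2\le Cd(\gamma+\eps),\qquad\var V+\var\Theta\le C(\gamma+\eps).
\end{equation}
For $m=1$ all these quantities vanish.

We restore the index $i$ when these objects are evaluated at $\eta_i$ and $m=N_{i-1}$. In lexicographic order, the $Y_{i,s}$ are martingale differences with sum $A-\me A$. So $\sum_i\me\gamma_i=\sigma^2$. By Jensen's inequality $\me\eps_i\le\me(1/N_i-1/N_{i-1})$, and therefore
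\begin{equation}\label{budget}
\sum_i\me(\gamma_i+\eps_i)\le\sigma^2+1.
\end{equation}

{\it Step 3: concentration of $\Gamma=\sum_i\gamma_i$.} Since $\me[\Gamma|\F_i]=\sum_{j\le i}\gamma_j+v_i(N_i)$,
$$\var\Gamma=\sum_i\me\var(v_i(N_i)|\F_{i-1}).$$
Put $z_i=\nabla v_i(N_i)$ and $\Psi_i=N_iz_i^2$, so that $\Psi_J=0$. Until \eqref{lyap} we condition on $\F_{i-1}$ and write $m=N_{i-1}$. Let
$$U=v_i(K(\eta_i))-v_i(K(\eta_i^1))=z_i\ind\{\text{ball 1 is single}\}.$$
By (Var) and symmetry, $\var v_i(N_i)\le m\var U$.

We have $v_{i-1}(m)=\gamma_i(m)+\me v_i(K(\eta_i))$, and likewise for $m-1$. Subtracting gives $z_{i-1}=\me U+g/m$, where $g=m\nabla\gamma_i(m)$. There are at most $N_i$ single balls, so $m\me U^2\le\me\Psi_i$ by symmetry. Also $m(\me U)^2\ge\Psi_{i-1}-2|gz_{i-1}|$. Hence
\begin{equation}\label{star}
m\var U\le\me\Psi_i-\Psi_{i-1}+2|gz_{i-1}|.
\end{equation}
If $d_i=0$, then $g=0$ by \eqref{three}. Suppose $d_i>0$. As $U$ vanishes with probability at least $d_i/m$, we have $d_i(\me U)^2\le m\var U$. Using $d_i\le m$, we get $d_iz_{i-1}^2\le2m\var U+2g^2/d_i$, and so
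$$2|gz_{i-1}|\le\tfrac14d_iz_{i-1}^2+4g^2/d_i\le\tfrac12m\var U+5g^2/d_i.$$
In both cases \eqref{three} and \eqref{star} yield
\begin{equation}\label{lyap}
\var(v_i(N_i)|\F_{i-1})\le2\big(\me[\Psi_i|\F_{i-1}]-\Psi_{i-1}\big)+C(\gamma_i+\eps_i).
\end{equation}
Summing and using \eqref{budget}, we obtain $\var\Gamma\le C(\sigma^2+1)$.

The $V_i-\gamma_i$ are martingale differences, so \eqref{three} and \eqref{budget} give $\var\sum_iV_i\le C(\sigma^2+1)$. Now (Mart) proves the first assertion, which is trivial for $\sigma<1$.

\smallskip
{\it Step 4: a Stein identity.} From now on $\nabla w_i\in\{0,1\}$. Let $k_{i,s}$ be the size of the group of ball $s$ in $\eta_i$. Starting from $R_J=0$, define backwards
$$\bar\delta_{i,s}=\nabla w_i(k_{i,s})+\ind\{k_{i,s}=1\}R_i,\qquad R_{i-1}=\frac1{N_{i-1}}\sum_s\bar\delta_{i,s}.$$
Let $A_i$ be the score after generation $i$, and let $\me^{i,k}$ refer to a start from $k$ particles after that generation. We claim that for all $f$ and $k\ge1$
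\begin{equation}\label{del}
\me^{i,k}f(A_i)-\me^{i,k-1}f(A_i)=\me^{i,k}[R_i\nabla f(A_i)].
\end{equation}
This is trivial for $i=J$. Assume it for $i$, and put $F(\eta)=\me^{i,K(\eta)}f(\sum_Bw_i(|B|)+A_i)$. Then
\begin{equation}\label{del2}
F(\eta_i)-F(\eta_i^s)=\me[\bar\delta_{i,s}\nabla f(A_{i-1})\,|\,\eta_i].
\end{equation}
For a single ball this is \eqref{del}. Deleting any other ball leaves $K$ unchanged and lowers the score by $\nabla w_i(k_{i,s})\in\{0,1\}$, which again gives \eqref{del2}. Taking expectations and averaging over $s$ proves \eqref{del} for $i-1$.

The variable $Y_{i,s}$ has mean zero given $\F_{i-1}$ and $\eta_i^s$. So \eqref{del2}, with $f$ shifted by the score of the earlier generations, gives $\me[Y_{i,s}f(A)]=\me[Y_{i,s}\bar\delta_{i,s}\nabla f(A)]$. Thus the hypothesis of (Ker) holds with
$$\bar\Theta=\sum_{i,s}Y_{i,s}\bar\delta_{i,s}.$$

{\it Step 5: concentration of $\bar\Theta$.} By \eqref{del} with $f(k)=k$, the variable $\tilde R_i=R_i-\nabla h_i(N_i)$ has mean zero given $\F_i$. Also $\bar\delta_{i,s}-\delta_{i,s}=\ind\{k_{i,s}=1\}\tilde R_i$. It follows that $\me[S_i|\F_{i-1}]=N_{i-1}\nabla h_{i-1}(N_{i-1})$. Put $\tilde S_i=S_i-\me[S_i|\F_{i-1}]$, and define
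$$\beta_0=0,\qquad N_i\beta_i=\sum_{s\ {\rm single}}(Y_{i,s}+\beta_{i-1}).$$
Evaluating $\sum_s(Y_{i,s}+\beta_{i-1})(\bar\delta_{i,s}-\delta_{i,s})$ in two ways, we find
$$N_i\beta_i\tilde R_i=\sum_sY_{i,s}\bar\delta_{i,s}-\Theta_i+N_{i-1}\beta_{i-1}\tilde R_{i-1}-\beta_{i-1}\tilde S_i.$$
Since $\beta_0=\tilde R_J=0$, summation over $i$ gives
\begin{equation}\label{kernel}
\bar\Theta=\Gamma+\sum_i(\Theta_i-\gamma_i)+\sum_i\beta_{i-1}\tilde S_i.
\end{equation}
Both sums are sums of martingale differences. By \eqref{three} and \eqref{budget}, their variances are at most $C(\sigma^2+1)$ and $C\sum_i\me[d_i\beta_{i-1}^2]$, respectively.

By the Cauchy--Schwarz inequality,
\begin{align*}
N_i\beta_i^2&\le\sum_{s\ {\rm single}}(Y_{i,s}+\beta_{i-1})^2\\
&\le\sum_s(Y_{i,s}+\beta_{i-1})^2-\sum_{s\ {\rm not\ single}}\big(\tfrac12\beta_{i-1}^2-Y_{i,s}^2\big).
\end{align*}
Therefore
$$\me[N_i\beta_i^2|\F_{i-1}]\le N_{i-1}\beta_{i-1}^2+2\gamma_i-\tfrac12d_i\beta_{i-1}^2,$$
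and summation gives $\sum_i\me[d_i\beta_{i-1}^2]\le4\sigma^2$. With Step 3 and \eqref{kernel} we conclude that $\var\bar\Theta\le C(\sigma^2+1)$. Now (Ker) proves the second assertion.
\end{proof}

To deduce the theorem, fix $n$, $T$ and an environment. Enumerate the events in $[0,T]$ and keep the first $j$ of them. Replace the binary mergers by generations at the times $T/j,2T/j,\ldots,T$, each with one box of length $(c_0T/j)^{1/2}$. Among $n$ balls, a given pair falls in this box with probability $c_0T/j$, and a triple does so with probability $O(j^{-3/2})$. Hence the times and outcomes of the collisions in $[0,T]$ converge in law, as $j\to\infty$, to those under $\mmp_\omega$.

Let $t_i$ be the time of generation $i$. The choices
$$w_i(k)=\ind\{k\ge2\},\qquad w_i(k)=(k-1)_+,\qquad w_i(k)=(1-t_i/T)(k-1)_+$$
satisfy \eqref{score} with $\ell=3$. Their scores are the number of collisions up to time $T$, $n-N_n(T)$, and $n-1-L_n(T)/T$. All are bounded by $n$. Apply Proposition \ref{finite} and (Lim), and for $X_n$ then let $T\to\infty$. This proves Theorem \ref{main}.

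\begin{rem}
Up to a constant factor, the class \eqref{score} is closed under linear combinations. So Proposition \ref{finite} also controls joint laws of collision counts of given sizes, block counts at several times, and truncated lengths.
\end{rem}

We record a by-product. In Step 3 replace $v_i(k)$ by $\me^{i,k}N_J$, with value $0$ at $k=0$. Then $g=0$ and $\Psi_J=N_J$, so summing \eqref{star} gives $\var N_J\le\me N_J$. In the limit,
\begin{equation}\label{subpoi}
\var_\omega N_n(t)\le\me_\omega N_n(t).
\end{equation}

\subsection{Proof of Theorem \ref{sites}}

Let $c$ be the total mass of $\Xi$. Unconditionally, two particles merge at rate $c$. Put
$$\bar N=\me_\omega N_n(1),\qquad T=1+\frac2c\log\bar N,\qquad I=\int_T^\infty(N_n(t)-1){\rm d}t.$$
Since $\tau_n\le T+I$, we have $0\le L_n-L_n(T)\le T+2I$.

The time $T$ depends only on the events in $[0,1]$. Condition on everything up to time 1. Each of the particles then present joins the first of them at a time $1+\epsilon_j$, where $\epsilon_j$ is exponential with rate $c$. Moreover $I\le\sum_{j=2}^{N_n(1)}(1+\epsilon_j-T)_+$. Minkowski's inequality and \eqref{subpoi} give
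$$\me I^2\le\me\big[N_n(1)^2\,2c^{-2}e^{-c(T-1)}\big]=2c^{-2}\,\me\big[N_n(1)^2/\bar N^2\big]\le4c^{-2}.$$
So the $L^2(\mmp_\omega)$-norm of $(L_n-L_n(T))/T$ is bounded in probability.

Write $\sigma^2=\var_\omega L_n$. Theorem \ref{main} and Slutsky's lemma now show that, for every $\epsilon>0$,
\begin{equation}\label{Lclt}
\lim_{y\to\infty}\sup_n\mmp\{\sigma\ge yT,\ \dk^\omega(L_n)>\epsilon\}=0.
\end{equation}
This proves the first part of (ii). If $\bar N\to\infty$ for some $\omega$, then $N_n(1)\to\infty$ in $\mmp_\omega$-probability by \eqref{subpoi}. So $\bar N$ is almost surely bounded when the coalescent comes down from infinity, and (ii) follows.

For (i) we first check that $\me_\omega L_n\to\infty$ almost surely. Let $q_t$ be the $\mmp_\omega$-probability that particles 1 and 2 have merged by time $t$. The number of blocks is the sum, over the initial particles, of the reciprocal block sizes. Jensen's inequality therefore gives $\me_\omega N_n(t)\ge n/(1+(n-1)q_t)$, which increases to $1/q_t$. For $0<\epsilon<1$,
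$$\log^2(1/\epsilon)\le\int_\epsilon^1\frac{{\rm d}t}{q_t}\int_\epsilon^1\frac{q_t}{t^2}\,{\rm d}t.$$
The last integral has mean at most $c\log(1/\epsilon)$, because $\me q_t\le ct$. Hence $\int_0^1{\rm d}t/q_t=\infty$ almost surely, as required.

Let $\varsigma^2=\var_\omega M_n=r\me_\omega L_n+r^2\sigma^2$. Since $\me_\omega L_n\ge\bar N-1$, we have $\varsigma\to\infty$ and $T/\varsigma\to0$. Fix $y\in\mathbb R$ and put $u=y/\varsigma$. The numbers $rL_n(e^{{\rm i}u}-1)$ and ${\rm i}urL_n-u^2r\me_\omega L_n/2$ have nonpositive real parts. They differ by at most $rL_n|u|^3+u^2r|L_n-\me_\omega L_n|$. Hence
$$\me_\omega e^{{\rm i}u(M_n-\me_\omega M_n)}=e^{-u^2r\me_\omega L_n/2}\,\me_\omega e^{{\rm i}ur(L_n-\me_\omega L_n)}+O(1/\varsigma).$$
The last expectation differs from $e^{-u^2r^2\sigma^2/2}$ by a term tending to zero in probability. On $\{\sigma\ge\sqrt{\varsigma T}\}$ this follows from \eqref{Lclt}, as $|ur\sigma|\le|y|$. On the complement $\sigma/\varsigma\to0$, and both quantities tend to $1$. So the conditional characteristic function tends to $e^{-y^2/2}$ in probability, which proves (i).

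\subsection{Proofs of Theorem \ref{beta} and Corollaries \ref{split} and \ref{loci}}\label{third}

Constants may now depend on $a$ and $b$. Suppose $m$ particles meet an event $(t,x)$. Then a binomial$(m,x)$ number $k$ of them fall in the box. We put $D=(k-1)_+$ and $K=m-D$, and write $\me_{m,x}$ and $\var_{m,x}$ accordingly. Note that
\begin{equation}\label{second}
\int\me_{m,x}D^2\,\nu({\rm d}x)\le\int\me_{m,x}[k(k-1)]\,\nu({\rm d}x)\le m^2.
\end{equation}
The total rate $\lambda_m=\int\me_{m,x}\ind\{k\ge2\}\nu({\rm d}x)$ is asymptotic to $\Gamma(a)m^{2-a}/((2-a)\Be(a,b))$ for $a<2$, and is $O(\log m)$ for $a\ge2$.

Let $A$ be $X_n$, with $w(k)=\ind\{k\ge2\}$, or $L_n$, with $w=0$. Let $h(j)$ be $\me_\omega X_j$ or $\me_\omega L_j$, respectively. In each case we choose an approximation $f$ to $h$ and put
\begin{equation}\label{eSigma}
e(j)=\me(\nabla h(j)-\nabla f(j))^2,\qquad\Sigma_n=\sum_{(t,x)\in\omega}\var_{N_n(t-),x}\big(w(k)+f(K)\big).
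\end{equation}
Lemma \ref{compare} replaces $\var_\omega A$ by $\me_\omega\Sigma_n$, and Lemma \ref{transfer}(ii) evaluates $\Sigma_n$. In that lemma $F_1$ is always the variance in \eqref{eSigma}, and $r_j(m)=\int\me_{m,x}F_j\,\nu({\rm d}x)$.

By the Markov property and monotonicity of the means in $n$,
\begin{equation}\label{moments}
\me X_n^2\le3(\me X_n)^2,\qquad\me L_n^j\le j!\,(\me L_n)^j.
\end{equation}
Let $\pi_y$ be Poisson with mean $y$. Then
\begin{align*}
\var\ind\{\pi_y\ge2\}&=(1+y)e^{-y}-(1+y)^2e^{-2y},\\
\cov(\ind\{\pi_y\ge2\},(\pi_y-1)_+)&=(y^2-1)e^{-y}+(1+y)e^{-2y},\\
\var(\pi_y-1)_+&=y+(1-2y)e^{-y}-e^{-2y}.
\end{align*}
With $\alpha=2-a$, the integrals of these three functions against $y^{a-3}{\rm d}y$ equal $\Gamma(-\alpha)$ times
\begin{equation}\label{mellin}
(\alpha-1)\big(2^{\alpha-2}(4-\alpha)-1\big),\qquad\alpha^2-\alpha-1+2^{\alpha-1}(2-\alpha),\qquad2\alpha+1-2^\alpha.
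\end{equation}
The first formula holds for $0<a<2$ (by continuity at $a=1$), and the other two for $a<1$. The corresponding integral of $\mmp\{\pi_y\ge2\}$ is $(\alpha-1)\Gamma(-\alpha)$.

\smallskip
{\it Collisions, $a<2$.} Let $s_n$ be $n$, $n/\log n$ or $n^{2-a}$ according as $a<1$, $a=1$ or $a>1$. Then $X_n/s_n$ converges in law to a strictly positive limit, which is $1-a$ for $a<1$ and $1$ for $a=1$ \cite{GIMM,HM}. Lemma \ref{transfer}(i) gives $\me X_n=O(s_n)$. Take $f(j)=(1-a)_+(j-1)_+$.

For $a<1$ we have $h(j)/j\to1-a$ in $L^2$. The bound \eqref{smooth} passes to the limit, so $\nabla h(j)$ is within $C\epsilon$ of the difference quotient of $h$ over $[j,j+\lfloor\epsilon j\rfloor]$. Hence $e(j)\to0$.

For $a\ge1$, Step 1 shows that $\nabla h(j)$ is the conditional probability that the first collision of a given particle is binary. This is at most $2h(j)/j$, so \eqref{moments} gives
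\begin{equation}\label{edust}
e(j)\le12(\me X_j)^2/j^2.
\end{equation}
In both cases the error in Lemma \ref{compare} is $o(s_n)$.

Apply Lemma \ref{transfer}(ii) with $F_2=\ind\{k\ge2\}$, whose sum over the events is $X_n$. We have $F_1\le C\min(m^2x^2,mx)$ for $a<1$, and $F_1\le\min(m^2x^2,1)$ for $a\ge1$. The substitution $y=mx$ and dominated convergence give
$$\frac{r_1(m)}{\lambda_m}\to\frac{\int_0^\infty\var\big(\ind\{\pi_y\ge2\}-(1-a)_+(\pi_y-1)_+\big)y^{a-3}{\rm d}y}{\int_0^\infty\mmp\{\pi_y\ge2\}y^{a-3}{\rm d}y}=\chi(a),$$
where the last equality follows from \eqref{mellin}. The second moments in the lemma are $O(m^2)$ for $a<1$ and $O(\lambda_m)$ for $a\ge1$, hence $o(s_m\lambda_m)$. Thus
$$\me|\var_\omega X_n-\chi(a)\me_\omega X_n|=o(s_n).$$
In particular $(X_n-\me_\omega X_n)/s_n\tp0$. So $\me_\omega X_n/s_n$ also has a strictly positive limit in law, and the assertion follows.

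\smallskip
{\it Collisions, $a\ge2$.} Take $f=0$. Lemma \ref{transfer}(i) gives $\me X_j=O(\log^2j)$, so by \eqref{edust} the error in Lemma \ref{compare} is bounded. Now $F_1\le\min(y^2,(1+y)e^{-y/2})$ with $y=mx$, whence $r_1(m)=O(m^{2-a})$. For $a>2$, Lemma \ref{transfer}(i) then shows that $\me\Sigma_n$ is bounded.

For $a=2$ we get
$$\Be(2,b)\,r_1(m)\to\int_0^\infty\var\ind\{\pi_y\ge2\}\frac{{\rm d}y}{y}=\log2-\frac14.$$
Take $F_2=\log(m/K)$, whose sum over the events is $s_n=\log n$. As $K$ dominates one plus a binomial$(m-1,1-x)$ variable, $\me_{m,x}(m/K)\le1/(1-x)$. Fix $0<\epsilon<\min(1,b)$. Jensen's inequality gives
$$\me_{m,x}F_2\le|\log(1-x)|,\qquad\me_{m,x}F_2^2\le C\big((1-x)^{-\epsilon}-1\big),$$
and both bounds are $\nu$-integrable. Hence $r_2(m)\to\int|\log(1-x)|\nu({\rm d}x)=\zeta(2,b)/\Be(2,b)$, and the second moments are bounded. Lemma \ref{transfer}(ii) completes the proof of (i).

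\smallskip
{\it Length, $a\le1$.} Let $P_t$ be the frequency of the block containing 1 in the coalescent with infinitely many particles. This partition is exchangeable under $\mmp_\omega$. Since $L_j=\int_0^\infty(N_j(t)-\ind\{N_j(t)=1\}){\rm d}t$, for all $a$ we have
\begin{equation}\label{concave}
\nabla h(j)=\int_0^\infty\me_\omega\big[(1-P_t)^{j-1}+P_t^{j-2}(1-P_t)\big]{\rm d}t,\qquad j\ge2.
\end{equation}
So $h$ is concave on $j\ge1$. Put
$$f(j)=\sum_{i=2}^j\frac i{\mu_i},\qquad q(j)=(j/\mu_j)^2,\qquad Q(j)=\sum_{i=2}^jq(i).$$
Theorem 1 of \cite{DK} states that $L_j/\int_2^j(u/\mu_u){\rm d}u\to1$ in $L^1$ for every $\Lambda$-coalescent without dust. With \eqref{moments} this gives $h(j)/f(j)\to1$ in $L^2$. By concavity, $\nabla h(j)$ lies between the difference quotients of $h$ over $[j-\lfloor\epsilon j\rfloor,j]$ and $[j,j+\lfloor\epsilon j\rfloor]$. As $\nabla f$ is regularly varying, it follows that $e(j)=o(q(j))$.

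For $a<1/2$ we conclude that $\me(\nabla h(j))^2=O(j^{2a-2})$ is summable. Lemma \ref{compare}, applied with the zero approximation, shows that $\me\var_\omega L_n$ is bounded.

Let $1/2\le a\le1$, and take $F_2=Q(m)-Q(K)$, whose sum over the events is $s_n=Q(n)\to\infty$. Here
$$\max_{j\le m}jq(j)=O(Q(m)),\qquad Q(m)=o(q(m)\mu_m).$$
By \eqref{second}, jumps with $D>\epsilon m$ occur at rate at most $\epsilon^{-2}$. Over the other jumps, $q$ changes by a factor close to one. So $r_2(m)\sim q(m)\mu_m$. The same splitting, applied in \eqref{poincare} to the function $j\mapsto f(j)-j\nabla f(m)$, shows that
$$\int\var_{m,x}\big(f(K)+D\nabla f(m)\big)\nu({\rm d}x)=o(q(m)\mu_m).$$
Furthermore,
$$\int\var_{m,x}D\,\nu({\rm d}x)\sim(5-2a-2^{2-a})\mu_m.$$
For $a<1$ this follows from \eqref{mellin}. For $a=1$ it follows from $\var_{m,x}D=mx(1-x)+O(1)$ and $\var_{m,x}D\le m^2x^2$. Thus $r_1(m)\sim(5-2a-2^{2-a})r_2(m)$.

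Finally, $F_2\le CQ(m)D/m$, and $F_1\le C\me_{m,x}F_2$ by \eqref{poincare}. By \eqref{second} the second moments are $O(Q(m)^2)=o(s_mr_2(m))$. The two lemmas now give the assertion.

\smallskip
{\it Length, $a>1$.} Here $\mmp_\omega\{P_t=0\}=e^{-Z(t)}$ and $N_n(t)/n\tp e^{-Z(t)}$; see \cite{Pit}. Put $\theta_t=\int_t^\infty e^{Z(t)-Z(u)}{\rm d}u$. By \eqref{concave}, $\nabla h(j)$ decreases to $\theta_0$, and it is dominated by $\me_\omega L_2\in L^2$. Apply Lemma \ref{compare} with $f_t(j)=\theta_t(j-1)_+$. Then $e(j)\to0$, and
$$\frac{\Sigma_n}n=\sum_{(t,x)\in\omega}\theta_t^2\,\frac{\var_{N_n(t-),x}D}{n}\ \to\ \sum_{(t,x)\in\omega}\theta_t^2e^{-Z(t-)}x(1-x)\quad\text{in }L^1.$$
To see this, use the Mecke formula and dominated convergence. The variable $\theta_t$ is independent of the past, $\var_{m,x}D\le2(m-1)x$, and both $\me(N_n(t)-1)/n$ and $\me e^{-Z(t)}$ are at most $e^{-t}$.

The limit is the martingale decomposition, as in \eqref{decomp}, of the conditional variance of the first time that a given particle falls in a box. That time has survival function $e^{-Z(t)}$ under $\mmp_\omega$, which gives the stated formula.

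The last sentence of Theorem \ref{beta} follows from Theorems \ref{main} and \ref{sites}(ii). For $a>1/2$ use $\me_\omega N_n(1)\le n$. For $a=1/2$ use that the coalescent comes down from infinity \cite{Sch2}.

\smallskip
{\it The corollaries.} For $0<a<2$ we have shown that $X_n-\me_\omega X_n$ is $O(\sqrt{s_n})$ in probability. This is negligible on the unconditional scales of Table 1, so $\me_\omega X_n$ inherits the limit law of $X_n$. For $a=1$ that law is given by \cite[Theorem 3.1(ii)]{GIMM}, and $\var_\omega X_n/(n/\log n)\tp1/2$. In Corollary \ref{split} the first coordinate is a function of $\omega$, while the conditional law of the second tends to $\mathcal N$. Hence the limits are independent.

Corollary \ref{loci} follows from conditional independence, Theorems \ref{sites} and \ref{beta}, and the relations $X_n/\me_\omega X_n\tp1$ and $M_n/\me_\omega M_n\tp1$. For the second limit, note that $\var_\omega L_n/\me_\omega L_n\tp0$ when $a\le1$, so that $\var_\omega M_n/\me_\omega M_n\tp1$.

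\section{Appendix}

The first two lemmas concern one generation. We use the notation \eqref{onegen}, with $m\ge2$, a function $w$ satisfying \eqref{score}, and a function $h$ satisfying \eqref{smooth}. Write $x\sim y$ if two balls lie in the same box. Let $p(x)$ be the length of the box containing $x$, and $p(x)=0$ in the dust. We allow a fictitious ball $*$, which counts as dust. Let $\eta^{s*}$ be $\eta$ with ball $s$ replaced by $*$, and let $k_s$ be the size of the group of ball $s$.

In any sample, with $K=K(\eta)$,
$$\delta_s=\nabla w(k_s)+\ind\{k_s=1\}\nabla h(K),\qquad|\delta_s|\le1.$$
For $l\ne s$ put $H_{ls}=\delta_s(\eta)-\delta_s(\eta^l)$, which is symmetric in $l$ and $s$. If the two balls share a box, then $H_{ls}$ vanishes for $k_s>\ell$. Otherwise $H_{ls}=\ind\{k_l=k_s=1\}\nabla^2h(K)$. Therefore
\begin{equation}\label{hess}
|H_{ls}|\le2\,\ind\{\xi_l\sim\xi_s,\ k_s\le\ell\}+\frac{4\ell}{K}\ind\{k_l=k_s=1\},\qquad\sum_{s\ne l}|H_{ls}|\le4\ell\,\ind\{k_l\le\ell\}.
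\end{equation}
So the matrix $(|H_{ls}|)$, with zero diagonal, has operator norm at most $4\ell$.

We have
$$\kappa=\int_0^1\sum_{j<m}(1-p(x))^j{\rm d}x,\qquad d=m\int_0^1\big(1-(1-p(x))^{m-1}\big){\rm d}x.$$
As functions of $m$, $\kappa$ is concave and increasing, $d$ is increasing, and $d(m+1)\le3d(m)$. Also $d\le2(m-\kappa)$. Treating $\kappa\ge m/2$ and $\kappa<m/2$ separately, we get
\begin{equation}\label{eps}
d/m^2\le2\eps,\qquad\min(d,\kappa)/\kappa^2\le4\eps.
\end{equation}
Comparing $\eta$ with $\eta^{s*}$ or with $\eta^s$ in (Var) gives $\var K\le\min(d,\kappa)$.

\begin{lemma}\label{grad}
We have $\var S\le Cd$, $\gamma(m-1)\le C(\gamma+\eps)$, and $m^2(\nabla\gamma(m))^2\le Cd(\gamma+\eps)$.
\end{lemma}

\begin{proof}
In any sample, $S(\eta)-S(\eta^s)=\delta_s+\sum_{l\ne s}H_{ls}$ is bounded by $1+4\ell$. So $|S(\eta)-S(\eta^{s*})|\le C$, and this difference vanishes if ball $s$ is single. Now (Var) gives $\var S\le Cd$.

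Put $\zeta=\eta^m$ and $g(\zeta)=\me_{m-1}\delta_m=\int_0^1(G(\zeta,x)-G(\zeta)){\rm d}x$. By symmetry,
\begin{equation}\label{dgamma}
\nabla\gamma(m)=\cov(\delta_m,G(\eta)+G(\zeta))=\frac1m\cov(S,G(\eta))+\cov(g(\zeta),G(\zeta)).
\end{equation}
We show that $\var g(\zeta)\le Cd/m^2$. For $l<m$, let $J_l(x)$ be the absolute change in $G(\zeta,x)-G(\zeta)$ when ball $l$ is replaced by $*$. If $x\sim\xi_l$, then $J_l(x)\le2$, and $J_l(x)=0$ when this box holds at least $\ell$ balls of $\zeta$. If $x\not\sim\xi_l$, then $J_l(x)\le4\ell/(K(\zeta)+2)$. In that case $J_l(x)=0$ unless ball $l$ is not single in $\zeta$ and $x$ shares no box with a ball of $\zeta$.

Take $m+1$ independent uniform balls, the first $m-1$ being $\zeta$. Denote their group sizes by $k_s^+$ and their number of groups by $K^+$. For $s\ne l$ put
$$u_{ls}=\ind\{k_l^+\ge2\}\Big(\ind\{\xi_l\sim\xi_s,\ k_l^+\le\ell+1\}+\frac{\ind\{k_s^+\le2\}}{K^+}\Big).$$
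Then $J_l(\xi_s)\le Cu_{ls}$ for $s=m,m+1$, and $\sum_{s\ne l}u_{ls}\le(\ell+3)\ind\{k_l^+\ge2\}$. By exchangeability,
\begin{align*}
\me\big(g(\zeta)-g(\zeta^{l*})\big)^2&\le\me[J_l(\xi_m)J_l(\xi_{m+1})]\\
&\le\frac{C\,\me\big(\sum_{s\ne l}u_{ls}\big)^2}{m(m-1)}\le\frac{C\,\mmp\{k_l^+\ge2\}}{m^2}.
\end{align*}
Summing over $l$ in (Var) gives $\var g(\zeta)\le Cd(m+1)/m^2\le Cd/m^2$.

Now \eqref{dgamma} yields
$$|\nabla\gamma(m)|\le C\frac{\sqrt d}{m}\big(\sqrt{\gamma(m)}+\sqrt{\gamma(m-1)}\big).$$
Hence $|\sqrt{\gamma(m)}-\sqrt{\gamma(m-1)}|\le C\sqrt d/m\le C\sqrt\eps$, and both remaining claims follow.
\end{proof}

\begin{lemma}\label{quad}
We have $|Y_s|\le2$, $\me V=\me\Theta=\gamma$, and $\var V+\var\Theta\le C(\gamma+\eps)$.
\end{lemma}

\begin{proof}
Since $Y_s=(\me_s-\me_{s-1})\delta_s$, we have $|Y_s|\le2$ and $\me_{s-1}[Y_s\delta_s]=\me_{s-1}Y_s^2$. This gives the means.

Next,
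$$\Theta-V=\sum_s\big(Y_s\me_s\delta_s-\me_{s-1}Y_s^2\big)+\sum_l(\me_l-\me_{l-1})\sum_{s<l}Y_sH_{sl},$$
because $\delta_s-H_{sl}$ does not depend on $\xi_l$. Both sums consist of martingale differences. The first has variance at most $\gamma$. The second has variance at most $(4\ell)^2\gamma$, by the operator norm bound. It remains to estimate $\var V$.

Write $\var_l$ for the variance given $\xi_1,\ldots,\xi_l$. Both $\me_lV-\var_lG(\eta)$ and $\var_lG(\eta^l)$ depend only on $\xi_1,\ldots,\xi_{l-1}$. Hence
$$\var V\le\sum_l\me\big(\var_lG(\eta)-\var_lG(\eta^l)\big)^2.$$
Put $Y_s^l=(\me_s-\me_{s-1})G(\eta^l)$. Then
$$\var_lG(\eta)-\var_lG(\eta^l)=\me_l\sum_{s>l}\delta_l(Y_s+Y_s^l)=\me_l\sum_{s>l}H_{ls}(Y_s+Y_s^l).$$
The second equality holds because $\delta_l-H_{ls}$ does not depend on $\xi_s$, while $Y_s+Y_s^l$ has integral zero in $\xi_s$. The terms with $Y_s$ contribute at most $C\gamma$ to $\var V$, again by the operator norm bound.

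For the other terms, let $\rho_j(x)$ be the probability of fewer than $\ell$ successes in $j$ trials with success probability $p(x)$. Then
\begin{equation}\label{rho}
\sum_{j<m}\rho_j(x)\le\bar\rho(x):=\min(m,\ell/p(x)),\qquad\int_0^1\bar\rho(x){\rm d}x\le C\kappa.
\end{equation}
By \eqref{hess}, $\me_l\sum_s|H_{ls}|\le4\ell\rho_{m-l}(\xi_l)$. The Cauchy--Schwarz inequality gives
$$\me\Big(\me_l\sum_{s>l}H_{ls}Y_s^l\Big)^2\le4\ell\,\me\Big[\rho_{m-l}(\xi_l)\sum_{s>l}|H_{ls}|(Y_s^l)^2\Big].$$
For each $l$, rename $\xi_l$ as $x$ and $\eta^l$ as $\zeta=(\zeta_1,\ldots,\zeta_{m-1})$. Then $Y^l_s$ becomes $Y'_{s-1}$, where $Y_1',\ldots,Y_{m-1}'$ are the martingale differences of $G(\zeta)$. By \eqref{hess} and \eqref{rho}, the sum over $l$ is at most
\begin{equation}\label{rest}
C\sum_{s<m}\me\Big[Y_s'^2\int_0^1\bar\rho(x)\Big(\ind\{x\sim\zeta_s\}+\frac1{K(\zeta)}\Big){\rm d}x\Big]\le C\sum_{s<m}\me\Big[Y_s'^2\Big(1+\frac{\kappa}{K(\zeta)}\Big)\Big].
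\end{equation}
If $\kappa\le20$, this is at most $C\gamma(m-1)$. Let $\kappa>20$. The event $\{K(\zeta)\ge\kappa/8\}$ again contributes at most $C\gamma(m-1)$.

On the complementary event, $K(\zeta^s)<\kappa/8$ for every $s$. The cost of deleting $\zeta_s$ equals the constant $\nabla w(\ell)$ unless its group has size less than $\ell$. So its conditional mean given $\zeta_1,\ldots,\zeta_s$ is within $2\rho_{m-1-s}(\zeta_s)$ of that constant. It follows that
$$\me[Y_s'^2|\zeta^s]\le4\int_0^1\rho_{m-1-s}(x){\rm d}x.$$
By \eqref{rho}, the complementary event contributes at most $C\kappa^2\mmp\{K(\zeta^1)<\kappa/8\}$ to \eqref{rest}.

Since $m>20$, the $m-2$ balls of $\zeta^1$ contain three disjoint samples of size $\lceil m/4\rceil$. Their numbers of groups are independent and at most $K(\zeta^1)$. Each has mean at least $\kappa/4$ and variance at most $\min(d,\kappa)$. Chebyshev's inequality and \eqref{eps} give
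$$\kappa^2\,\mmp\{K(\zeta^1)<\kappa/8\}\le\kappa^2\big(64\min(d,\kappa)/\kappa^2\big)^3\le C\eps.$$
Thus $\var V\le C(\gamma+\gamma(m-1)+\eps)$, and Lemma \ref{grad} finishes the proof.
\end{proof}

The last two lemmas concern the beta-coalescents and use the notation of Section \ref{third}.

\begin{lemma}\label{compare}
Let $f(0)=f(1)=0$. The function $f$ may depend on $\omega$; in that case replace it in $\Sigma_n$ by $f_t$, the same function of the events after time $t$, shifted by $t$. Then
$$\me\Big(\sqrt{\var_\omega A}-\sqrt{\me_\omega\Sigma_n}\Big)^2\le4\sum_{j=2}^n\ \max_{j/2\le i\le j}e(i).$$
\end{lemma}

\begin{proof}
We first show that, for $m\ge2$ and every $F$,
\begin{equation}\label{poincare}
\var_{m,x}F(K)\le2\,\me_{m,x}\Big[\min(D,K)\big((\nabla F(K+1))^2+\ind\{K\ge2\}(\nabla F(K))^2\big)\Big].
\end{equation}
In (Var), compare $F(K)$ with $F(K(\eta^s)+1)$ if $K(\eta^s)\ge m/2$, and with $F(K(\eta^s))$ otherwise. There are at most $2D$ balls that are not single. Each contributes $(\nabla F(K+1))^2$, and only if $D\le K$. There are at most $K$ single balls, and none if $K=1$. Each contributes $(\nabla F(K))^2$, and only if $K<m/2+1$, in which case $K\le2D$. This proves \eqref{poincare}.

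Define $h_t$ from $h$ by the shift. Under $\mmp_\omega$ the tree is driven by independent samples attached to the events. The Doob martingale of $A$ is therefore the sum of its orthogonal jumps at those times, and
\begin{equation}\label{decomp}
\var_\omega A=\me_\omega\sum_{(t,x)\in\omega}\var_{N_n(t-),x}\big(w(k)+h_t(K)\big).
\end{equation}
By the triangle inequality in $L^2$, the left side in the lemma is at most
$$\me\sum_{(t,x)\in\omega}\var_{N_n(t-),x}\big(h_t(K)-f_t(K)\big).$$
The function $h_t-f_t$ is independent of the past and has the law of $h-f$. By \eqref{poincare} and the Mecke formula, the last display is at most the expected sum of $2\min(D,K)(e(K)+e(K+1))$ over the jumps of $N_n$. The integer intervals $(K,K+\min(D,K)]$ of different jumps are disjoint. Every $j$ in such an interval satisfies $j/2\le K<K+1\le j$, and the bound follows.
\end{proof}

The idea of weighting a jump by its size, used in part (i) below, is taken from \cite{DK}.

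\begin{lemma}\label{transfer}
{\rm(i)} For a positive regularly varying sequence $g$,
$$\me\int_0^{\tau_n}g(N_n(t)){\rm d}t\le C\sum_{m=2}^ng(m)/\mu_m.$$
{\rm(ii)} Let $F_1,F_2\ge0$ be functions of $(m,x,k)$ that vanish for $m=1$. Let $\Sigma^{(j)}_n$ be the sum of $F_j$ over the events, and put $r_j(m)=\int\me_{m,x}F_j\,\nu({\rm d}x)$. Suppose that $s_n\uparrow\infty$, $\me\Sigma_n^{(2)}=O(s_n)$, $r_1(m)/r_2(m)\to\chi$, and
$$\int\me_{m,x}(F_1^2+F_2^2)\,\nu({\rm d}x)=o(s_mr_2(m)),$$
all these integrals being finite. Then $\me|\Sigma_n^{(1)}-\chi\Sigma_n^{(2)}|=o(s_n)$.
\end{lemma}

\begin{proof}
(i) The left side is the expected sum of $Dg(m)/\mu_m$ over the jumps $m\to K$. At least $D/2$ of the integers $j\in(K,m]$ exceed $m/2$, and for these $g(m)/\mu_m\le Cg(j)/\mu_j$. Different jumps use different integers.

(ii) The expected time spent in any fixed set $\{2,\ldots,m_0\}$ is bounded in $n$. Also $\me\int r_2(N_n(t)){\rm d}t=\me\Sigma_n^{(2)}=O(s_n)$. So the compensator $\int(r_1-\chi r_2)(N_n(t)){\rm d}t$ of $\Sigma_n^{(1)}-\chi\Sigma_n^{(2)}$ is $o(s_n)$ in $L^1$. For the same two reasons, the compensated sum has variance $o(s_n^2)$.
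\end{proof}

\end{document}
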